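# Hidden Convexity in Dynamic Queueing Control

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider queues whose arrival rate (equivalently, price) and service rates may depend on the current state, with the goal of minimizing long-run cost minus revenue. Chen, Xin, and Zhao (2025) found a benign optimization landscape for static policies and asked whether it persists for state-dependent ones. General policy-gradient theory bounds the optimality gap by the gradient times a distribution mismatch coefficient, which for queues can be exponentially large or infinite. We remove this coefficient. For uniformly stable $M/M/1$ queues, tandem lines, and acyclic fork–join networks of exponential servers, we prove a weighted Polyak–Łojasiewicz–Kurdyka (PŁK) inequality over all state-dependent policies. Its constant is explicit, does not depend on the revenue or cost functions, and is polynomial in the inverse stability margin. For a single station, including pricing in $M/M/s$, a polynomial bound holds without uniform stability. Polynomial iteration bounds for projected gradient descent follow. The hidden convexity lies in the cumulative event counts, which can be interpolated between two policies and then rounded online. Finally, service times arbitrarily close to exponential can create spurious local minima.

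## 1. Introduction

A service provider who observes congestion can respond by changing the price and the speed of service. This is a classical control problem (Low 1974, Ata and Shneorson 2006, Kim and Randhawa 2018), and its long-run objective is non-convex in the rates. For static rates, Chen, Xin, and Zhao (2025) explain why gradient methods nevertheless find the optimum: a change of variables makes the problem convex, which yields the PŁK condition. They leave open whether the landscape remains benign under state-dependent decisions.

In a Markovian model with positive rates, the classical policy improvement argument shows that an exactly stationary policy is optimal. This does not rule out plateaus. The gradient weights each state by its probability under the *current* policy, whereas the optimality gap weights it by its probability under an *optimal* policy. The standard analysis pays the largest ratio of these probabilities, called the mismatch coefficient. Queue-length probabilities decay geometrically at policy-dependent rates, so the ratio can be exponentially large or infinite. Exponentially flat plateaus do occur, even in an $M/M/1$ queue with a nondecreasing holding cost (Remark 2).

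We show that a convex holding cost rules them out. Our results are as follows.

1. In uniformly stable acyclic fork–join networks, the optimality gap of every policy is bounded by a weighted norm of its gradient. No mismatch coefficient appears (Theorem 2).
2. For one station, the policy may overload the system at low queue lengths. The exponential mismatch coefficient is then replaced by a factor linear in the number of controlled states, and this order is sharp (Theorem 3).
3. Projected gradient descent needs $\tilde O(1/\epsilon)$ iterations, and a conditional gradient method needs polylogarithmically many. The constants are polynomial for a fixed number of stations (Theorem 4).
4. The conclusion can fail for $M/GI/1$ queues, although their static problem is benign (Theorem 5).

The main tool is an interpolation between two policies (Theorem 1). We run both on the same randomness, feed a weighted average of their events into Lindley's recursion, and round the resulting cumulative counts with a single uniform random variable. This produces a feasible control that earns a proportional share of the improvement. For a small weight, it stays within one job of the current policy at each station, except with very small probability. The whole optimality gap is therefore visible next to the states that the current policy already visits.

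### 1.1. Literature Review

The closest work is Chen, Xin, and Zhao (2025), which treats the static problem studied by Chen, Liu, and Hong (2024). Its PŁK argument uses a convexifying map with a Lipschitz inverse, as in Fatkhullin et al. (2023). The dynamic problem is convex in occupation measures, but that map has no useful inverse-Lipschitz bound, because the action at a rare state barely moves the measure.

Gradient dominance with a mismatch or concentrability coefficient underlies the analyses of Kakade and Langford (2002), Agarwal et al. (2021), and Bhandari and Russo (2024). Finite average-reward models are treated by Kumar et al. (2024), Lee and Ryu (2026), and Arda and Eryilmaz (2026). Chen, Hu, and Zhao (2024) obtain PŁK conditions for structured finite-horizon problems. For infinite-state queueing models, Grosof et al. (2024) prove an $O(k^{-1/2})$ rate for natural policy gradient. They cover scheduling problems outside our model, and their update is not weighted by visit frequencies. Chen, Hong, and Liu (2026) learn congestion-dependent prices in birth–death queues through confidence bounds. Our subject is the landscape of the unregularized objective itself.

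We draw on the theory of discrete convexity in queueing control. Rosberg et al. (1982), Weber and Stidham (1987), and Glasserman and Yao (1994) use convexity and submodularity to describe optimal policies. Rounding cumulative counts is central to the open-loop results of Hajek (1985) and Altman et al. (2000), and rounding with a common threshold is standard for L-convex functions (Murota 2003). Our contribution is to round between two arbitrary feedback policies and to use the locality of the result to bound the optimality gap. The value function of the current policy need not have any convexity property.

## 2. Problem Setting

Jobs arrive at a controlled Poisson rate and require one exponential service at each of the stations $1,\dots,d$. Each station has one first-come-first-served server and an unlimited buffer. Station $j$ can start a job once all stations in $\mathcal P_j\subseteq\{1,\dots,j-1\}$ have finished it. This is an acyclic fork–join network. The case $d=1$ is the $M/M/1$ queue, and $\mathcal P_j=\{j-1\}$ for $j\ge2$ gives a tandem line.

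Let $x_j$ count the jobs that have arrived and have not been finished by station $j$. The state space is
$$\mathcal X=\{x\in\mathbb Z_+^d: x_j\ge x_i\text{ for all } j \text{ and } i\in\mathcal P_j\},$$
and $|x|=\max_jx_j$ is the number of jobs in the system. An arrival maps $x$ to $F_0x=x+\mathbf 1$. A service event at station $j$ maps $x$ to $F_jx=x-e_j$ if this point lies in $\mathcal X$, and to $F_jx=x$ otherwise.

An action is a vector of event rates
$$a=(a_0,\dots,a_d)=(\lambda,\mu_1,\dots,\mu_d)\in\mathcal A=[\underline\lambda,\bar\lambda]\times[\underline\mu,\bar\mu]^d,\qquad \underline\lambda,\underline\mu>0.$$
With holding cost $h$, capacity costs $c_1,\dots,c_d$, and revenue $r=-c_0$, the cost rate is
$$f(x,a)=h(|x|)+\sum_{j=0}^dc_j(a_j).$$
A policy is any map $\theta:\mathcal X\to\mathcal A$, and $\Theta$ is the set of policies. If $\theta$ has stationary distribution $\pi_\theta$, its objective is
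$$J(\theta)=\sum_x\pi_\theta(x)f(x,\theta(x)).$$
We write $J^*$ for the infimum of $J$. For $d=1$, $h(n)=(n-1)^+$, and constant $\theta$, this is the $M/M/1$ objective of Chen, Xin, and Zhao (2025).

**Assumption 1.** The functions $c_0,\dots,c_d$ are convex and twice continuously differentiable. The function $h:\mathbb Z_+\to\mathbb R_+$ is convex and nondecreasing, and $h(n)=O(n^q)$ for some integer $q\ge1$.

**Assumption 2.** The system is uniformly stable: $\rho:=\bar\lambda/\underline\mu<1$.

Assumption 2 is the stability condition of the static theory, and Theorem 3 dispenses with it. Define
$$\Lambda=\bar\lambda+d\bar\mu,\qquad R=\Lambda/\underline\lambda,\qquad \gamma=\big(\sqrt{\underline\mu}-\sqrt{\bar\lambda}\big)^2/\Lambda .$$
Then $(1-\rho)^2/(4R)\le\gamma\le1-\rho$.

Let $M\ge1$ be an upper bound on $\bar\lambda$, $\bar\mu$, $1/\underline\lambda$, $1/\underline\mu$, $|c_j|$, $|c_j'|$, $|c_j''|$, and $h(n)/(1+n)^q$. We write $\mathrm{poly}$ for a quantity bounded by a polynomial in $M$ and $1/(1-\rho)$ whose degree and coefficients depend only on $d$ and $q$.

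Let $\mathcal L_aV(x)=\sum_ja_j[V(F_jx)-V(x)]$. The relative value function $V_\theta$ solves Poisson's equation $f(x,\theta(x))+\mathcal L_{\theta(x)}V_\theta(x)=J(\theta)$. Define the advantage, the local gap, and the mean local gap by
$$A_\theta(x,a)=f(x,a)+\mathcal L_aV_\theta(x)-J(\theta),\qquad g_\theta(x)=-\min_{a\in\mathcal A}A_\theta(x,a),\qquad G(\theta)=\sum_x\pi_\theta(x)g_\theta(x).$$
The function $A_\theta(x,\cdot)$ is convex and vanishes at $\theta(x)$, so $g_\theta\ge0$. We use the standard identities
$$J(\theta')-J(\theta)=\sum_x\pi_{\theta'}(x)A_\theta(x,\theta'(x)),\qquad \nabla_xJ(\theta)=\pi_\theta(x)\nabla_aA_\theta(x,\theta(x)),\tag{1}$$
where $\nabla_x$ denotes the gradient with respect to $\theta(x)$. Lemma 2 in Section 5 justifies them on our infinite state space.

For an optimal $\theta^*$, the first identity gives the usual bound $J(\theta)-J^*\le\|\pi_{\theta^*}/\pi_\theta\|_\infty\,G(\theta)$. Our aim is to remove the first factor.

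## 3. Convex Reformulation

We uniformize the system. Put $\bar a_0=\bar\lambda$ and $\bar a_j=\bar\mu$ for $j\ge1$. Let $(I_n,\xi_n)_{n\ge1}$ be i.i.d., where $\mathbb P(I_n=j)=\bar a_j/\Lambda$ and, given $I_n=j$, the mark $\xi_n$ is uniform on $[0,\bar a_j]$. Let $\mathcal F$ be the $\sigma$-field generated by the whole sequence.

An action $a(n-1)$ chosen at time $n-1$ produces the events $\sigma_j(n)=\mathbf 1\{I_n=j,\ \xi_n\le a_j(n-1)\}$. The state then follows the vector Lindley recursion
$$X_j(n)=\max\Big\{X_j(n-1)+\sigma_0(n)-\sigma_j(n),\ 0,\ \max_{i\in\mathcal P_j}X_i(n)\Big\}.\tag{2}$$
The recursion also makes sense for real inputs $\sigma$. By induction, each $X_j(n)$ is a convex function of $\sigma$. Call a real input *admissible* if
$$0\le\sigma_0(n)\le\mathbf 1\{I_n=0\},\qquad \mathbf 1\{I_n=j,\ \xi_n\le\underline\mu\}\le\sigma_j(n)\le\mathbf 1\{I_n=j\}\quad(j\ge1).$$
Every control produces an admissible input. The next lemma bounds the memory of the recursion uniformly over such inputs.

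**Lemma 1.** *Under Assumption 2, there are $\mathcal F$-measurable random variables $B_n\ge0$ with*
$$\mathbb E e^{\gamma B_n/2}\le(3/\gamma)^d,\qquad\mathbb P(B_n=0)\ge\gamma^d,$$
*and the following property. Suppose $W$ and $W'$ solve (2) from the empty state, with admissible inputs whose entries differ by at most $t$. Then $|W(n)|\le B_n$ and $\max_j|W_j(n)-W_j'(n)|\le tB_n$.*

Call $x,y\in\mathcal X$ *neighbors*, written $x\sim y$, if $y-x$ or $x-y$ belongs to $\{0,1\}^d$.

**Theorem 1.** *Suppose Assumptions 1 and 2 hold. Let $(X,a)$ and $(X',a')$ be the state and action processes of two policies, started empty and driven by the same sequence $(I_n,\xi_n)$. For each $t\in[0,1]$, there is a randomized nonanticipative control $\tilde a$ with values in $\mathcal A$ whose state process $Y$ satisfies, for every $n$:*

1. $\mathbb E[f(Y(n),\tilde a(n))\mid\mathcal F]\le(1-t)f(X(n),a(n))+tf(X'(n),a'(n))$.
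2. *On the event $\{2tB_n\le1\}$, we have $Y(n)\sim X(n)$ and*
$$\mathbb P\big((Y(n),\tilde a(n))\ne(X(n),a(n))\mid\mathcal F\big)\le t(2B_n+d+1).$$

*Proof.* Let $\sigma$ and $\sigma'$ be the inputs of the two policies. Let $W$ solve (2) from the empty state with input $\sigma^t=(1-t)\sigma+t\sigma'$. Convexity gives
$$|W(n)|\le(1-t)|X(n)|+t|X'(n)|.\tag{3}$$
Define the cumulative counts $C_0(n)=\sum_{m\le n}\sigma_0^t(m)$ and $C_j(n)=C_0(n)-W_j(n)$. In these variables, (2) reads
$$C_j(n)=\min\Big\{C_j(n-1)+\sigma_j^t(n),\ C_0(n),\ \min_{i\in\mathcal P_j}C_i(n)\Big\}.$$
Take $U$ uniform on $[0,1)$ and independent of $\mathcal F$, and put
$$Y_j(n)=\lfloor C_0(n)+U\rfloor-\lfloor C_j(n)+U\rfloor.$$
Let $\phi_j(n)$ be the fractional part of $C_j(n)+U$. Given $\mathcal F$, it is uniform on $[0,1)$. The floor function commutes with minima, so $Y$ solves (2) with input
$$\tilde\sigma_j(n+1)=\lfloor\phi_j(n)+\sigma_j^t(n+1)\rfloor,\qquad j=0,\dots,d.$$

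We check that this input comes from a feasible control. When $\sigma_j(n+1)=\sigma'_j(n+1)$, the rounded input equals their common value. When they differ, there are two cases.

- If $a_j'(n)>a_j(n)$, then $\sigma_j^t(n+1)=t$. The rounded input follows $\sigma_j'$ exactly when $\phi_j(n)\ge1-t$.
- If $a_j'(n)<a_j(n)$, then $\sigma_j^t(n+1)=1-t$. The rounded input follows $\sigma_j'$ exactly when $\phi_j(n)<t$.

Set $\tilde a_j(n)=a_j'(n)$ when the relevant condition on $\phi_j(n)$ holds, and $\tilde a_j(n)=a_j(n)$ otherwise. This action lies in $\mathcal A$, is determined by $U$ and the first $n$ steps, and produces $\tilde\sigma(n+1)$. Each condition has probability $t$ given $\mathcal F$, so
$$\mathbb E[c_j(\tilde a_j(n))\mid\mathcal F]=(1-t)c_j(a_j(n))+tc_j(a'_j(n)).$$

We now suppress $n$. The variable $|Y|=\lfloor C_0+U\rfloor-\lfloor C_0+U-|W|\rfloor$ takes the values $\lfloor|W|\rfloor$ and $\lceil|W|\rceil$, and its conditional mean is $|W|$. Hence $\mathbb E[h(|Y|)\mid\mathcal F]=h(|W|)$, where $h$ is interpolated linearly. Since $h$ is convex and nondecreasing, (3) proves part 1.

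For part 2, note that $X_j-Y_j=\lfloor\phi_0+X_j-W_j\rfloor$, and $|X_j-W_j|\le tB_n$ by Lemma 1. If $2tB_n\le1$, these floors lie either all in $\{0,1\}$ or all in $\{-1,0\}$. Thus $Y\sim X$. They all vanish when $tB_n\le\phi_0<1-tB_n$, which fails with conditional probability $2tB_n$. Finally, each of the $d+1$ rates differs from $a_j$ with conditional probability at most $t$. ∎

## 4. Polyak–Łojasiewicz–Kurdyka (PŁK) Condition

A PŁK condition bounds the optimality gap by a power of the first-order residual. In our problem, the residual at state $x$ is
$$D_x(\theta)=\min\{\|\nabla_xJ(\theta)+v\|_2:\ v\text{ in the normal cone of }\mathcal A\text{ at }\theta(x)\}.$$
By (1) and the convexity of $A_\theta(x,\cdot)$,
$$\pi_\theta(x)A_\theta(x,a)\ge-D_x(\theta)\|a-\theta(x)\|_2 .$$
If every $c_j$ is $\kappa$-strongly convex, we may add $\pi_\theta(x)\kappa\|a-\theta(x)\|_2^2/2$ to the right side. Minimizing over $a$ gives, in the convex and strongly convex cases respectively,
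$$\pi_\theta(x)g_\theta(x)\le\operatorname{diam}(\mathcal A)D_x(\theta),\qquad \pi_\theta(x)g_\theta(x)\le\frac{D_x(\theta)^2}{2\kappa\,\pi_\theta(x)}.\tag{4}$$

**Theorem 2.** *Suppose Assumptions 1 and 2 hold, and let*
$$\Gamma=\frac{10(d+1)(2R)^d}{\gamma}\log\frac{3R}{\gamma^2}.$$
*Every policy $\theta\in\Theta$ satisfies*
$$J(\theta)-J^*\le\Gamma\sum_x(1+|x|)\,\pi_\theta(x)g_\theta(x).\tag{5}$$
*In particular, the weighted PŁK condition with exponent 1 holds:*
$$J(\theta)-J^*\le\Gamma\operatorname{diam}(\mathcal A)\sum_x(1+|x|)D_x(\theta).$$
*If $-r,c_1,\dots,c_d$ are $\kappa$-strongly convex, it holds with exponent 2:*
$$J(\theta)-J^*\le\frac{\Gamma}{2\kappa}\sum_x(1+|x|)\frac{D_x(\theta)^2}{\pi_\theta(x)}.$$

The right sides involve only the stationary law of the current policy, and $\Gamma$ does not depend on the revenue or the costs. The factor $1/\pi_\theta(x)$ in the last bound is the natural-gradient scaling. It reflects that the control cost at $x$ enters $J$ with weight $\pi_\theta(x)$.

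**Remark 1.** The weight $1+|x|$ costs only a logarithm. By Lemma 2, the states with $|x|>K$ contribute at most $\mathrm{poly}\cdot e^{-\gamma K/4}$ to (5). For $\epsilon\in(0,1/2)$, we can therefore choose $K_\epsilon\le\mathrm{poly}\cdot\log(1/\epsilon)$ so that, with $Q_\epsilon=2\Gamma(1+K_\epsilon)$,
$$J(\theta)-J^*\ge\epsilon\quad\Longrightarrow\quad J(\theta)-J^*\le Q_\epsilon\sum_{|x|\le K_\epsilon}\pi_\theta(x)g_\theta(x).\tag{6}$$

This also gives a guarantee for restricted policy classes. Let $\theta$ be a stationary point of $J$ on a convex class $\Theta_0\subseteq\Theta$. By convexity, $\sum_x\pi_\theta(x)A_\theta(x,\theta'(x))\ge0$ for all $\theta'\in\Theta_0$. Hence $J(\theta)-J^*\le\max\{\epsilon,Q_\epsilon\delta\}$, where
$$\delta=\inf_{\theta'\in\Theta_0}\sum_x\pi_\theta(x)\Big[A_\theta(x,\theta'(x))-\min_aA_\theta(x,a)\Big].$$
Thus the class only needs to approximate the improving actions under the distribution generated by $\theta$ itself.

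### 4.1. A Single Station Without Uniform Stability

When the queue is short, the provider may wish to admit demand above capacity. We now allow this.

Consider one station with $s$ servers. In state $n$, the birth rate is $\lambda$, the death rate is $\mu b_n$ with $b_n=\min\{n,s\}$, and the cost rate is $f(n,a)=h(n)+c(\mu)-r(\lambda)$. The quantities $V_\theta$, $A_\theta$, $g_\theta$, and $G$ are defined with this generator. The value $J^*$ is the infimum over all policies whose stationary law has a finite $q$th moment.

**Assumption 3.** Either $s=1$ (joint control) or $\underline\mu=\bar\mu$ (pricing in $M/M/s$). The functions $r$ and $c$ are nondecreasing on their intervals, and $\underline\lambda<s\bar\mu$.

For $N\ge s$, let $\Theta_N$ contain the policies that use $(\underline\lambda,\bar\mu)$ in all states $n\ge N$. We take $N$ large enough that
$$h(N)\ge J(\theta)+r(\underline\lambda)-c(\bar\mu)+(s\bar\mu-\underline\lambda)\max\{r'(\underline\lambda),c'(\bar\mu)\}.\tag{7}$$
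This condition is preserved when $J(\theta)$ decreases. For $h(n)=(n-s)^+$ and $\theta\in\Theta_{N_0}$, it holds for some $N\ge N_0$ that is polynomial in $N_0$, $M$, and $(1-\underline\lambda/(s\bar\mu))^{-1}$.

**Theorem 3.** *Suppose Assumptions 1 and 3 hold, and let $R_s=(\bar\lambda+s\bar\mu)/\min\{\underline\lambda,\underline\mu\}$. If $\theta\in\Theta_N$ satisfies (7), then $g_\theta(n)=0$ for $n\ge N$, and*
$$J(\theta)-J^*\le5R_s^3N\,G(\theta)\le5R_s^3N^{3/2}\operatorname{diam}(\mathcal A)\Big(\sum_{n<N}D_n(\theta)^2\Big)^{1/2}.$$

The outer inequality is the Euclidean PŁK condition with exponent 1, in the form used for the static problem. Under strong convexity, (4) again gives a weighted version with exponent 2.

**Remark 2.** The factor $N$ and the convexity of $h$ are both needed. Take $s=1$, $\mu=1$, $\lambda\in[1/2,2]$, and $r=c=0$. Let $\theta$ use $\lambda=2$ below $N$ and $\lambda=1/2$ from $N$ on. Its stationary queue length $X$ has $\pi_n\propto2^{-|n-N|}$. For nondecreasing $h$, equation (10) below gives $\Delta_n\ge0$ and
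$$G(\theta)\le\sum_n\pi_n\lambda_n\Delta_n=\operatorname{Cov}(X,h(X)).$$

- For $h(n)=n$, we get $G(\theta)=O(1)$ and $J(\theta)-J^*\ge N-1$, while (7) holds with $N+O(1)$ in place of $N$. So the linear factor is sharp. The mismatch coefficient here is at least $2^{N-1}$.
- For $h(n)=\min\{n,1\}$, we get $G(\theta)=O(N2^{-N})$, while $J(\theta)-J^*\to1/2$. This is an exponentially flat plateau.

### 4.2. Convergence of First-Order Methods

We consider two methods with exact gradients. *Projected gradient descent* is
$$\theta^{k+1}=\operatorname{Proj}_\Theta\big(\theta^k-\nabla J(\theta^k)/L\big),$$
with projection taken state by state. The *conditional gradient method* is
$$\theta^{k+1}=(1-\eta)\theta^k+\eta\hat\theta^k,$$
where $\hat\theta^k(x)$ minimizes $A_{\theta^k}(x,\cdot)$ and ties are resolved in favor of $\theta^k(x)$. The latter is the conservative policy iteration of Kakade and Langford (2002), applied to rates.

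**Theorem 4.** *Let $\epsilon\in(0,1/2)$ and $e_k=J(\theta^k)-J^*$.*

1. *Suppose Assumptions 1 and 2 hold, and let $\theta^0$ be arbitrary. With a suitable $L\le\mathrm{poly}$, projected gradient descent reaches $e_k\le\epsilon$ within $\mathrm{poly}\cdot\epsilon^{-1}\log^{d+2}(1/\epsilon)$ iterations. With a suitable $\eta=\eta(\epsilon)$, the conditional gradient method does so within $\mathrm{poly}\cdot\log^3(1/\epsilon)$ iterations.*
2. *Suppose Assumptions 1 and 3 hold, and let $\theta^0\in\Theta_N$ satisfy (7). With a suitable $L$, projected gradient descent needs $O(1/\epsilon)$ iterations, with a constant polynomial in $N$, $M$, and $(1-\underline\lambda/(s\bar\mu))^{-1}$. With $\eta=1/(8R_sN)$, the conditional gradient method satisfies*
$$e_k\le\Big(1-\frac1{80R_s^4N^2}\Big)^ke_0.$$

### 4.3. Counterexample: Mixture of Exponential Distributions

The static landscape is benign for $M/GI/1$ queues (Chen, Xin, and Zhao 2025). This does not carry over to prices that depend on the queue length.

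**Theorem 5.** *Fix $0<\varepsilon\le1/2$ and $0<\underline\lambda<\bar\lambda<1$. Consider a single server of fixed speed whose service time is an equal mixture of exponentials with means $1-\varepsilon$ and $1+\varepsilon$. Let $h(n)=(n-1)^+$. There is an increasing, strongly concave quadratic revenue $r$ for which $J(\lambda_0,\lambda_1,\dots)$ has a strict local minimum, in the supremum norm, that is not global.*

The mechanism is that the residual service time, given the queue length, depends on the arrival rates (see Kerner 2008).

## 5. Technical Proofs

### 5.1. Proof of Lemma 1 and Regularity of the Objective

*Proof of Lemma 1.* Write $i\preceq j$ if $i=j$ or $i$ is a direct or indirect predecessor of $j$. Then (2) is equivalent to
$$X_j(n)=\max\Big\{0,\ \max_{i\preceq j}\big[X_i(n-1)+\sigma_0(n)-\sigma_i(n)\big]\Big\}.$$
Iterating shows that $X_j(n)$ is the maximum of
$$\sum_{m=n-l+1}^n\big[\sigma_0(m)-\sigma_{j_m}(m)\big]\tag{8}$$
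over $0\le l\le n$ and routes $j_{n-l+1}\preceq\dots\preceq j_n\preceq j$. For a nonempty initial state, $X_{j_1}(0)$ is added when $l=n$.

Consider the extreme input $\sigma_0(m)=\mathbf 1\{I_m=0\}$ and $\sigma_j(m)=\mathbf 1\{I_m=j,\xi_m\le\underline\mu\}$. Let $S_{n,l}$ be the maximum of (8) for this input over all nondecreasing sequences of length $l$ in $\{1,\dots,d\}$. It bounds (8) for every admissible input and every route of length $l$.

Put $z=\rho^{-1/2}$. For a fixed sequence, the summands of the extreme input are independent, and each summand $\zeta$ satisfies
$$\mathbb Ez^\zeta=1+\frac{\bar\lambda(z-1)-\underline\mu(1-1/z)}{\Lambda}=1-\gamma.$$
Counting the sequences gives
$$\mathbb Ez^{S_{n,l}}\le u_l:=\binom{l+d-1}{d-1}(1-\gamma)^l.$$

Let $B_n$ be the largest $l\le n$ with $S_{n,l}>0$, or $0$ if there is none. Then $\mathbb P(B_n=l)\le u_l$, so
$$\mathbb Ee^{\gamma B_n/2}\le\sum_lu_le^{\gamma l/2}\le(1-e^{-\gamma/2})^{-d}\le(3/\gamma)^d.$$

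The variable $\max_lS_{n,l}$ is the population at step $n$ of an initially empty tandem line with constant rates $\bar\lambda$ and $\underline\mu$. It is stochastically smaller than the stationary population. By Jackson's (1957) product form, the stationary line is empty with probability $(1-\rho)^d$. Thus $\mathbb P(B_n=0)\ge(1-\rho)^d\ge\gamma^d$.

Finally, for any admissible input started from the empty state, routes longer than $B_n$ have nonpositive value and can be discarded. Each summand in (8) is at most 1. At most one input coordinate is nonzero at each step, so a summand changes by at most $t$ between the two inputs. Both pathwise bounds follow. ∎

Let $\tau=\min\{n\ge1:X(n)=0\}$.

**Lemma 2.** *Under Assumptions 1 and 2, every policy is ergodic. There are $T,L\le\mathrm{poly}$ such that, for all policies:*

1. *$\pi_\theta(0)\ge\gamma^d$ and $\sum_x\pi_\theta(x)e^{\gamma|x|/2}\le(3/\gamma)^d$.*
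2. *$\mathbb P_x(\tau>n)\le4z^{|x|}e^{-n/T}$.*
3. *$|V_\theta(x)|$ and $|A_\theta(x,a)|$ are at most $\mathrm{poly}\cdot(1+|x|)^{q+1}$.*
4. *The identities (1) hold, and $|J(\theta')-J(\theta)-\langle\nabla J(\theta),\theta'-\theta\rangle|\le\frac L2\|\theta'-\theta\|_\infty^2$.*

*Proof.* Any state $x$ is reached from $0$ by $|x|$ arrivals, followed by $|x|-x_j$ services at $j=1,\dots,d$ in turn. Services also lead back to $0$, where the chain has a self-loop. So the chain is irreducible and aperiodic. Ergodicity and part 1 then follow from Lemma 1.

For part 2, put $\beta=\gamma^{2d}/2$ and choose $1\le m\le\mathrm{poly}$ with $u_m\le\beta/4$. Let $S=\max_{l\le m}S_{m,l}$. Then $\mathbb P(S>0)\le1-\gamma^d$ and $\mathbb Ez^S\le\sum_lu_l=\gamma^{-d}$. Starting from $x$, formula (8) gives $|X(m)|\le\max\{S,|x|+S_{m,m}\}$. Hence
$$\mathbb E_x\big[1+\beta z^{|X(m)|};\,X(m)\ne0\big]\le1-\gamma^d+\beta\gamma^{-d}+2u_mz^{|x|}\le(1-\gamma^d/2)(1+\beta z^{|x|}).$$
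Iterating gives $\mathbb P_x(\tau>km)\le2z^{|x|}(1-\gamma^d/2)^k$. This proves part 2 with $T=2m\gamma^{-d}$.

Suppose $|\varphi(x)|\le(1+|x|)^p$ with $p\le q+1$. The function
$$V_\varphi(x)=\Lambda^{-1}\mathbb E_x\sum_{n<\tau}\big[\varphi(X(n))-\pi_\theta\varphi\big]$$
vanishes at $0$ and solves $\mathcal L_\theta V_\varphi=\pi_\theta\varphi-\varphi$. Since $|X(n)|\le|x|+n$, parts 1 and 2 give $|V_\varphi(x)|\le\mathrm{poly}\cdot(1+|x|)^{p+1}$. Taking $\varphi$ proportional to the cost rate defines $V_\theta$ and proves part 3.

The first identity in (1) follows from $\pi_{\theta'}\mathcal L_{\theta'}V_\theta=0$. Now let $\varphi(x)=A_\theta(x,\theta'(x))$, so that $|\varphi(x)|\le\mathrm{poly}\cdot(1+|x|)^{q+1}\|\theta'-\theta\|_\infty$. Then
$$|\pi_{\theta'}\varphi-\pi_\theta\varphi|=|\pi_{\theta'}(\mathcal L_{\theta'}-\mathcal L_\theta)V_\varphi|\le\mathrm{poly}\cdot\|\theta'-\theta\|_\infty^2.$$
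A Taylor expansion of the $c_j$ in $\pi_\theta\varphi$ completes part 4. ∎

### 5.2. Proof of Theorem 2

Fix $\theta,\theta'\in\Theta$. Drop the subscript $\theta$, and put $\bar g(x)=\max_{y\sim x}g(y)$.

**Step 1: The improvement occurs at neighbors.** Take the processes of Theorem 1. Since $\tilde a$ is nonanticipative,
$$\mathbb E\,\mathcal L_{\tilde a(n)}V(Y(n))=\Lambda\,\mathbb E[V(Y(n+1))-V(Y(n))].$$
The expectations $\mathbb EV(Y(n))$ are bounded, because $|Y(n)|\le B_n$. Summing over $n$ and applying part 1 of Theorem 1 gives
$$\limsup_{K\to\infty}\frac1K\sum_{n<K}\mathbb EA(Y(n),\tilde a(n))\le t\,[J(\theta')-J(\theta)].$$

The advantage $A(Y(n),\tilde a(n))$ is at least $-g(Y(n))$, and it is zero when $(Y(n),\tilde a(n))=(X(n),a(n))$. Part 2 of Theorem 1 therefore gives
$$\mathbb EA(Y(n),\tilde a(n))\ge-t\,\mathbb E\big[(2B_n+d+1)\bar g(X(n))\big]-\mathrm{poly}\cdot\mathbb E\big[(1+B_n)^{q+1};\,2tB_n>1\big].$$
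By Lemma 1, the last term is $o(t)$ uniformly in $n$. Dividing by $t$ and letting $t\downarrow0$, we obtain
$$J(\theta)-J(\theta')\le\limsup_n\mathbb E\big[(2B_n+d+1)\bar g(X(n))\big].$$

**Step 2: Conditioning on the state.** Jensen's inequality gives
$$\mathbb E[B_n\mid X(n)=x]\le\frac2\gamma\log\frac{(3/\gamma)^d}{\mathbb P(X(n)=x)}.$$
We have $\mathbb P(X(n)=x)\to\pi(x)$. The contribution of large states is uniformly small, because $|X(n)|\le B_n$. Hence
$$J(\theta)-J(\theta')\le\sum_x\pi(x)w(x)\bar g(x),\qquad w(x)=d+1+\frac4\gamma\log\frac{(3/\gamma)^d}{\pi(x)}.\tag{9}$$

**Step 3: Neighbors have comparable probabilities.** Each event has probability at least $1/R$ per step, so stationarity gives $\pi(F_jx)\ge\pi(x)/R$. The path from $0$ to $x$ in the proof of Lemma 2 then gives $\pi(x)\ge\gamma^dR^{-(d+1)|x|}$. If $y\sim x$, then $|x|\le1+|y|$, and so
$$w(x)\le\frac{5(d+1)}\gamma\,(1+|y|)\log\frac{3R}{\gamma^2}.$$

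A neighbor $y=x-\mathbf 1_{\mathcal I}$ is reached from $x$ by serving the stations of $\mathcal I$ in increasing order. Each intermediate state agrees with $y$ up to some index and with $x$ after it, so it lies in $\mathcal X$. A neighbor $y=x+\mathbf 1_{\mathcal I}$ with $\mathcal I\neq\emptyset$ is reached by one arrival, followed by services at the stations outside $\mathcal I$ in increasing order. Both paths have at most $d$ steps. Thus $\pi(x)\le R^d\pi(y)$.

Each state has at most $2^{d+1}$ neighbors. Substituting $\bar g(x)\le\sum_{y\sim x}g(y)$ in (9) and exchanging the sums gives
$$J(\theta)-J(\theta')\le\Gamma\sum_y(1+|y|)\pi(y)g(y).$$
Since $\theta'$ is arbitrary, (5) holds. The other two bounds follow from (4). ∎

### 5.3. Proof of Theorem 3

Write $\theta(n)=(\lambda_n,\mu_n)$, $f_n=f(n,\theta(n))$, and $J=J(\theta)$. Let $\Delta_n=V(n+1)-V(n)$, and set $\Delta$ and $g$ to zero at negative indices. Then
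$$A(n,(\lambda,\mu))=h(n)+c(\mu)-r(\lambda)+\lambda\Delta_n-\mu b_n\Delta_{n-1}-J.$$
Poisson's equation and detailed balance give
$$\pi_n\lambda_n\Delta_n=\sum_{j>n}\pi_j(f_j-J).\tag{10}$$
The tail of $\pi$ is geometric, so $\Delta_n=O(n^q)$. Detailed balance then gives the first identity in (1) for every $\theta'$ with a finite $q$th moment.

**Step 1: States beyond $N$.** For $n\ge N-1$, equations (10) and (7) give
$$\Delta_n\ge\frac{h(N)+c(\bar\mu)-r(\underline\lambda)-J}{s\bar\mu-\underline\lambda}\ge\max\{r'(\underline\lambda),c'(\bar\mu)\}\ge0.$$
Thus $(\underline\lambda,\bar\mu)$ minimizes $A(n,\cdot)$, and $g(n)=0$, for $n\ge N$.

Let $\theta^*$ minimize the objective over the compact set $\Theta_N$. It also satisfies (7), so its local gaps vanish for $n\ge N$. They vanish for $n<N$ too, since otherwise (1) would give a better policy in $\Theta_N$. By (1) again, $J(\theta^*)=J^*$.

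**Step 2: The value function is almost nondecreasing.** Write $\Delta_n^-=\max\{-\Delta_n,0\}$. We claim that
$$\pi_n\Delta_n^-\le G/\underline\lambda\quad\text{for all }n.\tag{11}$$
Let $a^\circ=(\bar\lambda,\underline\mu)$. By Assumption 3, this action has the smallest control cost, $c^\circ=c(\underline\mu)-r(\bar\lambda)$.

Suppose $\Delta_n<0$. By (10), some $j>n$ has $f_j<J$. Since $h$ is nondecreasing, $h(j)+c^\circ\le J$ for every $j\le n$.

Let $i$ be the smallest index such that $\Delta_i,\dots,\Delta_n$ are all negative. Then $\Delta_{i-1}\ge0$, so
$$g(i)\ge-A(i,a^\circ)\ge-\lambda_i\Delta_i.$$
For $i<j\le n$, both $\Delta_{j-1}$ and $\Delta_j$ are negative, so
$$g(j)\ge A(j,\theta(j))-A(j,a^\circ)\ge f_j-h(j)-c^\circ\ge f_j-J.$$
By (10),
$$-\pi_n\lambda_n\Delta_n=-\pi_i\lambda_i\Delta_i+\sum_{j=i+1}^n\pi_j(f_j-J)\le G,$$
which proves (11).

**Step 3: Coupling with the optimal policy.** Run $X$ under $\theta$ and $Y$ under $\theta^*$, both from $0$. At $(x,y)$, write $a=(\lambda,\mu)=\theta(x)$ and $a'=(\lambda',\mu')=\theta^*(y)$. Let the queues move up together at rate $\lambda\wedge\lambda'$ and down together at rate $(\mu\wedge\mu')b_{x\wedge y}$. The remaining rates move one queue alone. Denote the joint generator by $\mathcal G$.

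If $y\ge\max\{x,N\}$, then $a'=(\underline\lambda,\bar\mu)$ and $y-x$ cannot increase. The same holds with the roles reversed, so $|X-Y|\le N$ at all times. By tightness, the pair has a stationary law on $\{|x-y|\le N\}$, with marginals $\pi_\theta$ and $\pi_{\theta^*}$.

Define
$$\Phi(x,y)=\begin{cases}(y-x)\Delta_x,&y\ge x,\\(y-x)\Delta_{x-1},&y\le x,\end{cases}\qquad \Xi(x,y)=f(y,a')-f(x,a)+\mathcal G\Phi(x,y).$$
The rates are bounded and $\Phi$ is integrable. In stationarity, therefore, $\mathbb E\,\Xi=J^*-J$.

Put $a^\uparrow=(\lambda\vee\lambda',\mu\wedge\mu')$ and $a^\downarrow=(\lambda\wedge\lambda',\mu\vee\mu')$. Their control costs have the same sum as those of $a$ and $a'$. We bound $\Xi$ in three cases, using $A(x,a)=0$ to eliminate $J$ from the advantages.

*Case $y=x$.* Directly, $\Xi=A(x,a')$.

*Case $m=y-x\ge1$.* Summing over transitions gives
$$\begin{aligned}\mathcal G\Phi={}&[(m-1)\lambda+\lambda\wedge\lambda']\Delta_{x+1}-[(m+1)\lambda-\lambda\vee\lambda']\Delta_x\\&+[(m+1)\mu-\mu\wedge\mu']b_x\Delta_{x-1}-[(m\mu-\mu\wedge\mu')b_x+\mu'b_y]\Delta_x.\end{aligned}$$
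Since $h(y)-h(x)\ge m[h(x+1)-h(x)]$, comparing coefficients yields
$$\Xi\ge(m-1)A(x+1,a)+A(x+1,a^\downarrow)+A(x,a^\uparrow)+\omega_0\Delta_x,$$
where
$$\omega_0=[(m-1)\mu+\mu\vee\mu'](b_{x+1}-b_x)-\mu'(b_y-b_x).$$

*Case $m=x-y\ge1$.* Here
$$\begin{aligned}\mathcal G\Phi={}&[(m-1)\lambda+\lambda\vee\lambda']\Delta_{x-1}-[(m+1)\lambda-\lambda\wedge\lambda']\Delta_x\\&+[m\mu b_x-(\mu'-\mu)^+b_y]\Delta_{x-1}-[(m-1)\mu b_x+(\mu\wedge\mu')b_y]\Delta_{x-2}.\end{aligned}$$
Since $h(y)-h(x)\ge m[h(x-1)-h(x)]$,
$$\Xi\ge(m-1)A(x-1,a)+A(x-1,a^\uparrow)+A(x,a^\downarrow)+\omega_1\Delta_{x-1}+\omega_2\Delta_{x-2},$$
where
$$\omega_1=(\mu'-\mu)^+(b_x-b_y),\qquad\omega_2=(\mu\wedge\mu')(b_{x-1}-b_y)-(m-1)\mu(b_x-b_{x-1}).$$

All three coefficients $\omega_i$ are nonnegative. For $s=1$, this holds because $b_n$ is constant on $n\ge1$. For $\mu=\mu'$, it holds because $b_n$ is concave. Moreover, $\omega_0\le N\bar\mu\mathbf 1\{x<s\}$ and $\omega_1,\omega_2\le s\bar\mu$.

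**Step 4: Averaging.** The three cases give
$$J-J^*\le\mathbb E\Big[g(X)+Ng(X+1)+Ng(X-1)+N\bar\mu\mathbf 1\{X<s\}\Delta_X^-+s\bar\mu(\Delta_{X-1}^-+\Delta_{X-2}^-)\Big].$$
By detailed balance, the probabilities of adjacent states differ by a factor of at most $R_s$. By Step 1, $\Delta_n^-=0$ for $n\ge N-1$. Using (11) and $s\bar\mu/\underline\lambda\le R_s$, we obtain
$$J-J^*\le\big[1+3R_sN+(R_s^2+R_s^3)(N-1)\big]G\le5R_s^3NG.$$
The second inequality of the theorem follows from (4) and the Cauchy–Schwarz inequality. ∎

### 5.4. Proof of Theorem 4

**Part 1, projected gradient descent.** Take $L$ from Lemma 2, and let $Q=Q_\epsilon$. Suppose $e_k\ge\epsilon$. Let $v$ equal $\hat\theta^k-\theta^k$ on $\{|x|\le K_\epsilon\}$ and zero elsewhere. Convexity of the advantage and (6) give $\langle\nabla J(\theta^k),v\rangle\le-e_k/Q$. Also,
$$\|v\|_2^2\le H:=(K_\epsilon+1)^d\operatorname{diam}(\mathcal A)^2.$$

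Since $\|\cdot\|_\infty\le\|\cdot\|_2$, Lemma 2 gives a quadratic upper model for $J$ in the Euclidean norm. The projected step minimizes this model. Comparing it with the points $\theta^k+tv$, $t\in[0,1]$, gives
$$e_{k+1}\le e_k-\min\Big\{\frac{e_k}{2Q},\ \frac{e_k^2}{2LHQ^2}\Big\}.$$
Each iteration thus multiplies $e_k$ by at most $1-1/(2Q)$ or increases $1/e_k$ by at least $1/(2LHQ^2)$. The number of iterations is at most
$$2+2Q\log^+(e_0/\epsilon)+2LHQ^2/\epsilon.\tag{12}$$
Since $e_0\le\mathrm{poly}$, this has the stated order.

**Part 1, conditional gradient.** Write $g=g_{\theta^k}$. By (1) and convexity,
$$e_{k+1}\le e_k-\eta\sum_x\pi_{\theta^{k+1}}(x)g(x).\tag{13}$$
The uniformized kernel is affine in the policy. Hence the kernel of $\theta^{k+1}$ is at least $1-\eta$ times that of $\theta^k$, entry by entry. We also have the cycle formula $\pi(x)=\pi(0)\sum_{n\ge0}\mathbb P_0(X(n)=x,\tau>n)$. Together these give, for any integer $K\ge1$,
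$$\sum_x\pi_{\theta^{k+1}}(x)g(x)\ge\gamma^d(1-\eta)^K\sum_{n\le K}\mathbb E_0^{\theta^k}[g(X(n));\tau>n].$$

If $e_k\ge\epsilon$, the sum over all $n$ is at least $G(\theta^k)\ge e_k/Q$. By Lemma 2, some $K\le\mathrm{poly}\cdot\log(1/\epsilon)$ makes the tail of this sum at most $\epsilon/(2Q)$ for every policy. With $\eta=1/(2K)$, we obtain
$$e_{k+1}\le\Big(1-\frac{\gamma^d}{8KQ}\Big)e_k,$$
and the bound follows.

**Part 2.** By Step 1 of Section 5.3, neither method changes the action at states $n\ge N$ while (7) holds. We show below that both methods decrease $J$. By induction, all iterates then lie in $\Theta_N$ and satisfy (7).

On $\Theta_N$, the probability $\pi_n$ is proportional to $\prod_{i<n}\lambda_i/(\mu_{i+1}b_{i+1})$. Each of the $2N$ free rates appears in this product with exponent $0$ or $\pm1$. The first and second partial derivatives of $\pi_n$ are therefore $O(M^2\pi_n)$. Those of $J$ are $O(M^2(M+\sum_n\pi_nh(n)))$.

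Beyond $N$, the law $\pi$ is geometric with ratio $\underline\lambda/(s\bar\mu)$. Hence $e_0$ and a Euclidean smoothness constant $L$ on $\Theta_N$ are polynomial in the stated parameters. The argument for (12) now applies with $Q=5R_s^3N$ and $H=N\operatorname{diam}(\mathcal A)^2$.

A conditional gradient step multiplies each free rate by a factor in $[1-\eta,1+\eta R_s]$. The product formula gives
$$\frac{\pi_{\theta^{k+1}}(n)}{\pi_{\theta^k}(n)}\ge\Big(\frac{1-\eta}{1+\eta R_s}\Big)^{2N}\ge1-4N\eta R_s=\frac12.$$
Combining (13) with Theorem 3 proves the linear rate. ∎

### 5.5. Proof of Theorem 5

Let $r(\lambda)=p\lambda+\eta(\lambda-\underline\lambda)(\bar\lambda-\lambda)$, with $p,\eta>0$ chosen below. Let $\theta^0$ use $\lambda_0^0=\bar\lambda$ and $\lambda_n^0=\underline\lambda$ for $n\ge1$. The value $J(\theta^0)$ does not depend on $\eta$. It is positive at $p=0$, and it is affine and strictly decreasing in $p$. Thus $\beta:=-J(\theta^0)/\bar\lambda$ can be given any positive value by a choice of $p>0$.

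The system is Markov on the states $0$ and $(n,i)$, where $i\in\{+,-\}$ records the mean $m_\pm=1\pm\varepsilon$ of the current service. Let $V$ be the relative value function of $\theta^0$, with $V(0)=0$. Poisson's equation at $0$ gives
$$\tfrac12[V(1,+)+V(1,-)]=p-\beta.$$

Couple the systems started from $(n+1,i)$ and $(n,i)$, $n\ge1$, until the smaller one empties. This takes mean time $(n-1+m_i)/(1-\underline\lambda)$. Until then, the cost rates differ by 1. At that moment, the larger system has one job with a fresh service time. Therefore
$$V(n+1,i)-V(n,i)=\frac{n-1+m_i}{1-\underline\lambda}+p-\beta.$$

Thus $V$ grows quadratically. Every policy has finite moments, because its workload is dominated by that of the queue with constant rate $\bar\lambda<1$. So the first identity in (1) applies and gives
$$J(\theta)-J(\theta^0)=\sum_n\pi_\theta(n)\big[(\lambda_n-\lambda_n^0)\delta_n-\eta(\lambda_n-\underline\lambda)(\bar\lambda-\lambda_n)\big].\tag{14}$$
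Here $\delta_0=-\beta$ and
$$\delta_n=\frac{n-1+\bar m_n}{1-\underline\lambda}-\beta\qquad(n\ge1),$$
where $\bar m_n$ is the stationary mean of $m_i$ under $\theta$, given $n$ jobs.

Level 1 is always entered with a fresh service time, and the state $(1,i)$ is left at rate $\lambda_1+1/m_i$. Its conditional probability is therefore proportional to $1/(\lambda_1+1/m_i)$. It follows that $\bar m_1=m(\lambda_1)$ for a continuous, strictly decreasing function $m$ with values in $(1-\varepsilon,1+\varepsilon)$. Choose $p$ so that
$$m(\bar\lambda)<(1-\underline\lambda)\beta<m(\underline\lambda).$$

For $n\ge2$, every policy satisfies $n-1+\bar m_n\ge2-\varepsilon\ge1+\varepsilon>m(\underline\lambda)$. Hence there is $\eta_0>0$ such that, whenever $\lambda_1$ is close enough to $\underline\lambda$, we have $\delta_0\le-\eta_0$ and $\delta_n\ge\eta_0$ for all $n\ge1$.

Take $0<\eta<\min\{\eta_0,p\}$. Then $r$ is increasing and strongly concave. Near $\theta^0$, (14) gives
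$$J(\theta)-J(\theta^0)\ge(\eta_0-\eta)\sum_n\pi_\theta(n)|\lambda_n-\lambda_n^0|,$$
so $\theta^0$ is a strict local minimum. Changing only $\lambda_1$ to $\bar\lambda$ makes $\delta_1<0$, and (14) shows that the cost strictly decreases. ∎

## 6. Conclusion

State-dependent pricing and capacity control has a benign landscape in the $M/M/1$ queue, in tandem lines, and in acyclic fork–join networks of exponential servers. So does pricing in $M/M/s$. In these models the optimality gap is controlled by the gradient without a mismatch coefficient. The conclusion can fail if the holding cost is not convex, or if service is non-exponential and only the queue length is observed.

Several questions remain open. Our network constant is exponential in the number of stations, and we do not know whether this is necessary. Our rounding does not handle probabilistic routing, so general Jackson networks need another argument. Finally, our iteration bounds use exact gradients. Since (5) weights states by the law of the current policy, it is a natural starting point for learning guarantees from a single trajectory.

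## References

Agarwal A, Kakade SM, Lee JD, Mahajan G (2021) On the theory of policy gradient methods: Optimality, approximation, and distribution shift. *J. Mach. Learn. Res.* 22(98).

Altman E, Gaujal B, Hordijk A (2000) Multimodularity, convexity, and optimization properties. *Math. Oper. Res.* 25(2).

Arda E, Eryilmaz A (2026) Sharp convergence and sample complexity of policy mirror descent for average-reward MDPs. arXiv:2610.04117.

Ata B, Shneorson S (2006) Dynamic control of an M/M/1 service system with adjustable arrival and service rates. *Management Sci.* 52(11).

Bhandari J, Russo D (2024) Global optimality guarantees for policy gradient methods. *Oper. Res.* 72(5).

Chen X, Hong G, Liu Y (2026) Queueing-aware learning for multi-price dynamic pricing. arXiv:2612.02534.

Chen X, Hu Y, Zhao M (2024) Landscape of policy optimization for finite horizon MDPs with general state and action. arXiv:2409.17138.

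Chen X, Liu Y, Hong G (2024) An online learning approach to dynamic pricing and capacity sizing in service systems. *Oper. Res.* 72(6).

Chen X, Xin L, Zhao M (2025) Hidden convexity in queueing models. arXiv:2511.03955.

Fatkhullin I, He N, Hu Y (2023) Stochastic optimization under hidden convexity. arXiv:2401.00108.

Glasserman P, Yao DD (1994) Monotone optimal control of permutable GSMPs. *Math. Oper. Res.* 19(2).

Grosof I, Maguluri ST, Srikant R (2024) Convergence for natural policy gradient on infinite-state queueing MDPs. arXiv:2402.05274.

Hajek B (1985) Extremal splittings of point processes. *Math. Oper. Res.* 10(4).

Jackson JR (1957) Networks of waiting lines. *Oper. Res.* 5(4).

Kakade S, Langford J (2002) Approximately optimal approximate reinforcement learning. *Proc. ICML*.

Kerner Y (2008) The conditional distribution of the residual service time in the $M_n/G/1$ queue. *Stochastic Models* 24(3).

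Kim J, Randhawa RS (2018) The value of dynamic pricing in large queueing systems. *Oper. Res.* 66(2).

Kumar N, Murthy Y, Shufaro I, Levy KY, Srikant R, Mannor S (2024) On the global convergence of policy gradient in average reward Markov decision processes. arXiv:2403.06806.

Lee J, Ryu EK (2026) Policy gradient algorithms in average-reward multichain MDPs. arXiv:2602.18003.

Low DW (1974) Optimal dynamic pricing policies for an M/M/s queue. *Oper. Res.* 22(3).

Murota K (2003) *Discrete Convex Analysis.* SIAM.

Rosberg Z, Varaiya P, Walrand J (1982) Optimal control of service in tandem queues. *IEEE Trans. Automat. Control* 27(3).

Weber RR, Stidham S (1987) Optimal control of service rates in networks of queues. *Adv. Appl. Probab.* 19(1).
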